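# A short proof of logarithmic Kodaira-Akizuki-Nakano vanishing for singular varieties

Claude

*Autonomous unpublished manuscript*

Vanishing theorems for differential forms on singular varieties are usually proved with mixed Hodge theory. This note deduces one of the most general of them from the classical smooth case, which we recall first.

**0.1 Theorem** [Akizuki-Nakano54]. *If $\mathcal A$ is an ample line bundle on a smooth complex projective variety $Z$, then*
$$H^q(Z,\Omega^p_Z\otimes\mathcal A)=0\qquad\text{for }p+q>\dim Z.$$

Indeed, take the curvature of a positive metric on $\mathcal A$ as the Kähler form. Then the two Laplacians on $\mathcal A$-valued $(p,q)$-forms satisfy $\Delta''=\Delta'+(p+q-\dim Z)$, so there are no non-zero harmonic forms in this range.

**0.2** Esnault and Viehweg allowed logarithmic poles along a normal crossing divisor [Esnault-Viehweg92, 6.4]. Guillén, Navarro Aznar, Puerta and Steenbrink allowed singularities, with Du Bois's complex $\underline\Omega^p$ in place of $\Omega^p$ [GNPP88], [Steenbrink85]. Kovács found a common generalization.

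**0.3 Main Theorem** [Kovács00, 4.3]. *Suppose that $D$ is an effective divisor on an $n$-dimensional projective variety $X$, and that the semi-ample line bundle $\mathcal L$ is strongly ample with respect to $X\setminus D$. Then*
$$\mathbb H^q\big(X,\underline\Omega^p_X(\log D)\otimes\mathcal L\big)=0\qquad\text{for }p+q>n.$$

**0.4** Kovács argues by induction on hyperplane sections. He constructs a logarithmic trace map from residual complexes, derives a Gysin morphism compatible with the Hodge filtration, and compares it with a connecting homomorphism. He also needs $E_1$-degeneration for singular open varieties, the Lefschetz theorem for singular affine varieties, and a trace splitting for a cyclic cover of $X$. When $\mathcal L$ is ample and $D$ is Cartier, one may instead appeal to mixed Hodge modules [Saito90, §2.g], [Saito00, 0.2].

The proof below uses none of this. Apart from (0.1) and the well-definedness of $\underline\Omega^p_X(\log D)$, which is needed to state (0.3), it uses resolution of singularities, Kawamata's covering lemma and two computations in local coordinates.

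The idea is to remove smooth strata from $X\setminus D$ one at a time. The boundary of a compactified stratum has a part $\Delta$ lying over $D$ and a remaining part $E$. The stratum contributes logarithmic forms that may have poles along $\Delta$ and must vanish along $E$. Strong ampleness makes $\mathcal L$ ample after a small perturbation that is *positive along $\Delta$ and negative along $E$*. On a cover where this perturbation becomes integral, the required forms are exactly the invariant sections of $\Omega^p\otimes(\text{ample})$, so (0.1) applies.

The argument proves more than (0.3): $\mathcal L$ may be nef instead of semi-ample, and it need not be big (4.2). The affine Lefschetz theorem then becomes a corollary (4.4).

**0.5** The closest earlier argument is that of Zhang [Zhang26, Proposition 3.1 and (3.3)], who treats the case $D=\emptyset$ by the same kind of induction. He combines a triangle from [Steenbrink85] with a logarithmic vanishing theorem for $\mathbb Q$-divisors, quoted from [AMPW18].

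The logarithmic version of that triangle, (2.1) below, is contained in [Ning-Nugent25, 3.3, 3.8]. Lemma (3.2) is a case of [AMPW18, 2.1.1], where it is attributed to earlier work of Arapura. We deduce it directly from (0.1) by running the covering argument of [Kawamata82] for forms of every degree; compare [AMPW18, §3] and [Matsuki-Olsson05]. Both statements are proved here, and no novelty is claimed for either. The contribution of this note is the perturbation with two signs, and the resulting reduction of the whole of (0.3) to (0.1).

**Definitions and Notation.** We work over $\mathbb C$. Schemes are reduced and projective unless stated otherwise, and varieties are irreducible. Closed subsets and their preimages carry the reduced structure. Push-forwards by closed embeddings are omitted. An *snc divisor* is a reduced, possibly empty, divisor with simple normal crossings. The round-down of a $\mathbb Q$-divisor $A$ is $\lfloor A\rfloor$.

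Following [Kovács00, §3.2], a semi-ample line bundle $\mathcal L$ is *strongly ample with respect to $X\setminus D$* if the sections of some positive power embed $X\setminus D$ and the following holds.

$(*)$ There exist a proper birational morphism $\alpha:\tilde X\to X$ that is an isomorphism over $X\setminus D$, an effective Cartier divisor $\tilde B$ with support $\alpha^{-1}D$, and an integer $a>0$ such that $\alpha^*\mathcal L^a(\tilde B)$ is ample.

We use two standard facts about rational divisor classes [Lazarsfeld04, 1.4.10, 1.7.10]. The sum of a nef class and an ample class is ample. If $H$ is ample and $N$ is $f$-ample, then $f^*H+\delta N$ is ample for $0<\delta\ll1$.

## §1. Logarithmic Du Bois complexes

**1.1 Definition.** Let $D$ be a closed subset of a scheme $X$. A *hyperresolution* is an augmented simplicial scheme $\varepsilon:X_\bullet\to X$ with smooth projective terms that satisfies cohomological descent, that is, $\mathbb Z_X\simeq R\varepsilon_*\mathbb Z_{X_\bullet}$ in the classical topology.

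It is *good* if on each component of each $X_k$ the preimage of $D$ is either a normal crossing divisor or the whole component. In the first case $\Omega^p_{X_k}(\log D)$ denotes the usual sheaf of logarithmic forms on that component. In the second case it is zero.

We do not require $X\setminus D$ to be dense; cf. [Saito00] and [Ning-Nugent25, §§2–3] for this generality. The following is all that we take from the general theory.

**1.2 Theorem** [Deligne74, 6.2, 8.3], [DuBois81, 6.3]. *Good hyperresolutions exist, and for a diagram $Y\leftarrow F\to\Sigma$ of schemes over $X$ they may be chosen compatibly. The object*
$$\underline\Omega^p_X(\log D):=R\varepsilon_*\Omega^p_{X_\bullet}(\log D)$$
*of the derived category of $\mathcal O_X$-modules is independent of the good hyperresolution. So are the maps between such objects given by pulling back forms.*

For $g:T\to X$ we abbreviate $\underline\Omega^p_T(\log g^{-1}D)$ to $\underline\Omega^p_T(\log D)$. This complex is zero if $g(T)\subseteq D$. It is the usual sheaf of logarithmic forms if $T$ is smooth and $g^{-1}D$ is an snc divisor.

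**1.3 Lemma.** *Let $f:Y\to X$ be an isomorphism over the complement of a closed subset $\Sigma\subseteq X$, and let $F=f^{-1}\Sigma$. Then the restriction maps*
$$\underline\Omega^p_X(\log D)\to\underline\Omega^p_\Sigma(\log D)\qquad\text{and}\qquad Rf_*\underline\Omega^p_Y(\log D)\to Rf_*\underline\Omega^p_F(\log D)$$
*have isomorphic cones.*

**Proof.** Choose compatible good hyperresolutions $Y_\bullet\leftarrow F_\bullet\to\Sigma_\bullet$, and let $X_\bullet$ be their double mapping cylinder. Thus $X_k$ is the disjoint union of $Y_k$, $\Sigma_k$ and $k$ copies of $F_k$. Write $\varepsilon$ for all the augmentations to $X$. For $\mathcal F=\mathbb Z$ and for $\mathcal F=\Omega^p(\log D)$, the cylinder gives
$$R\varepsilon_*\mathcal F_{X_\bullet}\simeq\operatorname{Cone}\big(R\varepsilon_*\mathcal F_{Y_\bullet}\oplus R\varepsilon_*\mathcal F_{\Sigma_\bullet}\to R\varepsilon_*\mathcal F_{F_\bullet}\big)[-1].\tag{1.3.1}$$

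For $\mathcal F=\mathbb Z$, the natural map from $\mathbb Z_X$ to the right hand side is an isomorphism. This is checked on stalks by proper base change: if $x\in\Sigma$ then $Y_x=F_x$, and otherwise $Y_x$ is a point and $F_x$ is empty. So $X_\bullet$ is a good hyperresolution of $X$. Now (1.3.1) for $\mathcal F=\Omega^p(\log D)$ gives the assertion. $\square$

## §2. A distinguished triangle

**2.1 Lemma.** *In the situation of (1.3), assume that $Y$ is a smooth variety, $F$ is an snc divisor, and $\Delta=f^{-1}D$ is a union of components of $F$. Write $F=E+\Delta$. Then there is a distinguished triangle*
$$Rf_*\big(\Omega^p_Y(\log F)(-E)\big)\longrightarrow\underline\Omega^p_X(\log D)\longrightarrow\underline\Omega^p_\Sigma(\log D)\xrightarrow{+1}.$$

**Proof.** The intersections of the components of $F$ form a good hyperresolution of $F$, namely the Čech nerve of this closed cover. Intersections that involve a component of $\Delta$ contribute zero. The others are the intersections $E_I=\bigcap_{i\in I}E_i$ of components of $E$, and $\Delta$ cuts out an snc divisor on each of them.

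Passing to alternating cochains, we find that the cone of $\Omega^p_Y(\log\Delta)\to\underline\Omega^p_F(\log D)$, shifted by $[-1]$, is
$$C^\bullet=\Big[\ \Omega^p_Y(\log\Delta)\to\bigoplus_{|I|=1}\Omega^p_{E_I}(\log\Delta)\to\bigoplus_{|I|=2}\Omega^p_{E_I}(\log\Delta)\to\cdots\Big],$$
with first term in degree $0$. By (1.3) it suffices to show that $C^\bullet$ resolves the subsheaf $\Omega^p_Y(\log F)(-E)$ of its first term. This may be checked after completing at a closed point.

Choose coordinates with $E=(y_1\cdots y_r=0)$ and $\Delta=(y_{r+1}\cdots y_s=0)$. Put $\theta_j=dy_j/y_j$ for $r<j\le s$, and $\theta_j=dy_j$ otherwise. For a monomial $p$-form $\mu=y^b\theta_J$ let
$$S(\mu)=\{\,i\le r\ :\ b_i=0\text{ and }i\notin J\,\}.$$
The restriction of $\mu$ to $E_I$ is non-zero exactly when $I\subseteq S(\mu)$. The non-zero restrictions form a topological basis of the completion of $\Omega^p_{E_I}(\log\Delta)$.

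Hence the completion of $C^\bullet$ is the product, over all $\mu$, of the augmented cochain complex of the simplex with vertex set $S(\mu)$. This factor is exact if $S(\mu)\neq\emptyset$, and it is $\mathbb C\mu$ in degree $0$ otherwise. Finally, $S(\mu)=\emptyset$ means that $\mu$ contains $y_i$ or $dy_i=y_i\cdot dy_i/y_i$ for every $i\le r$. These are precisely the monomials in $y_1\cdots y_r\,\Omega^p_Y(\log F)$. $\square$

## §3. Invariant forms on a cover

We need Kawamata's covering lemma, which is proved by extracting roots and applying Bertini's theorem.

**3.1 Theorem** [KMM87, 1-1-1]. *Let $A$ be a $\mathbb Q$-divisor on a smooth projective variety $Y$ such that $\operatorname{supp}(A-\lfloor A\rfloor)$ is an snc divisor. Then there is a finite Galois cover $\pi:Z\to Y$, with $Z$ a smooth projective variety, such that $\pi^*A$ is integral.*

**3.2 Lemma.** *In the situation of (3.1), assume that $A$ is ample, and let $F=\operatorname{supp}(A-\lfloor A\rfloor)$. Then*
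$$H^q\big(Y,\Omega^p_Y(\log F)(\lfloor A\rfloor)\big)=0\qquad\text{for }p+q>\dim Y.$$

**Proof.** Let $\Gamma$ be the Galois group of $\pi$. We claim that
$$\big(\pi_*\Omega^p_Z(\pi^*A)\big)^\Gamma=\Omega^p_Y(\log F)(\lfloor A\rfloor).\tag{3.2.1}$$
Granting this, averaging over $\Gamma$ makes the group in question a direct summand of $H^q(Z,\Omega^p_Z(\pi^*A))$. Since $\pi^*A$ is ample, that group vanishes by (0.1).

The invariant rational $p$-forms on $Z$ are the pull-backs of rational $p$-forms $\eta$ on $Y$. Both $\Omega^p_Z(\pi^*A)$ and the right hand side of (3.2.1) are locally free, so membership in them can be tested in codimension one.

Let $P\subset Y$ be a prime divisor, with coefficient $c$ in $A$, and let $Q\subset Z$ be a prime divisor over $P$. Near a general point of $Q$ there are analytic coordinates in which $P=(y_1=0)$ and $\pi$ is given by $y_1=z_1^m$ and $y_i=z_i$ for $i>1$. Note that $mc\in\mathbb Z$. With $J$ and $K$ running over index sets not containing $1$, write
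$$\eta=\sum_J g_J\,dy_J+\sum_K h_K\,\frac{dy_1}{y_1}\wedge dy_K,\qquad\text{so that}\qquad \pi^*\eta=\sum_J \pi^*g_J\,dz_J+\sum_K\frac{m\,\pi^*h_K}{z_1}\,dz_1\wedge dz_K.$$
Thus $\pi^*\eta$ lies in $\Omega^p_Z(\pi^*A)$ along $Q$ if and only if $m\operatorname{ord}_Pg_J\ge-mc$ and $m\operatorname{ord}_Ph_K-1\ge-mc$ for all $J,K$. As $mc$ is an integer, this says
$$\operatorname{ord}_Pg_J\ge-c\qquad\text{and}\qquad\operatorname{ord}_Ph_K>-c.$$

If $P\subseteq F$, then $c\notin\mathbb Z$, and both conditions say that the order is at least $-\lfloor c\rfloor$. This means that $\eta\in\Omega^p_Y(\log P)(\lfloor c\rfloor P)$ along $P$.

If $P\not\subseteq F$, then $c\in\mathbb Z$, and the conditions say that $g_J$ and $h_K/y_1$ have order at least $-c$. This means that $\eta\in\Omega^p_Y(cP)$ along $P$. The two cases together prove (3.2.1). $\square$

## §4. The vanishing theorem

**4.1 Theorem.** *Let $X$ be a projective variety of dimension $n$, and $B$ an effective Cartier divisor on $X$ with support $D$. Let $\mathcal L$ be a nef line bundle such that $\mathcal L^a(B)$ is ample for some integer $a>0$. Then*
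$$\mathbb H^q\big(X,\underline\Omega^p_X(\log D)\otimes\mathcal L\big)=0\qquad\text{for }p+q>n.$$

**Proof.** Fix $p,q$ with $p+q>n$. We show by noetherian induction that
$$\mathbb H^q\big(T,\underline\Omega^p_T(\log D)\otimes\mathcal L\big)=0$$
for every closed subset $T\subseteq X$. If $T\subseteq D$, the complex is zero. Otherwise choose a non-empty, smooth, irreducible open subset $V$ of $T\setminus D$, and put $\Sigma=T\setminus V$.

Blow up the closure $\overline V$ along $\overline V\setminus V$. By [Hironaka64], further blow-ups with centers disjoint from $V$ give a morphism $f:Y\to T$, an isomorphism over $V$, such that $Y$ is a smooth projective variety and $F=f^{-1}\Sigma$ is an snc divisor.

In each blow-up the scheme-theoretic inverse image of the center is an effective Cartier divisor whose negative is relatively ample. A suitable positive combination of the pull-backs of these divisors is therefore an effective divisor $G$ on $Y$ with $-G$ $f$-ample. All of them are supported in $F$, and the first has support $F$. So $\operatorname{supp}G=F$.

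Since $V\cap D=\emptyset$, the pull-back $f^*B$ is an effective divisor, and its support $\Delta=f^{-1}D$ is contained in $F$. Write $F=E+\Delta$. Choose a rational number $0<\epsilon\le1/a$ such that all coefficients of $\epsilon f^*B$ are less than $1$. In additive notation, the class
$$\mathcal L+\epsilon B=(1-a\epsilon)\mathcal L+\epsilon(a\mathcal L+B)$$
is ample. Let $M$ be a divisor with $\mathcal O_Y(M)\simeq f^*\mathcal L$. For sufficiently small rational $\delta>0$, the $\mathbb Q$-divisor
$$A=M+\epsilon f^*B-\delta G$$
is ample, and the coefficients of $A-M$ lie in $(0,1)$ along $\Delta$, lie in $(-1,0)$ along $E$, and are zero elsewhere. Hence
$$\operatorname{supp}(A-\lfloor A\rfloor)=F\qquad\text{and}\qquad\lfloor A\rfloor=M-E.$$

Apply (2.1) to $f:Y\to T$ and tensor with $\mathcal L$. The projection formula gives an exact sequence
$$H^q\big(Y,\Omega^p_Y(\log F)(\lfloor A\rfloor)\big)\to\mathbb H^q\big(T,\underline\Omega^p_T(\log D)\otimes\mathcal L\big)\to\mathbb H^q\big(\Sigma,\underline\Omega^p_\Sigma(\log D)\otimes\mathcal L\big).$$
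The first group vanishes by (3.2), because $\dim Y\le n$. The last vanishes by induction, because $\Sigma\subsetneq T$. $\square$

Semi-ample line bundles are nef, so the next statement contains the Main Theorem (0.3).

**4.2 Theorem.** *Let $D$ be an effective divisor on a projective variety $X$ of dimension $n$, and let $\mathcal L$ be a nef line bundle satisfying $(*)$. Then*
$$\mathbb H^q\big(X,\underline\Omega^p_X(\log D)\otimes\mathcal L\big)=0\qquad\text{for }p+q>n.$$

**Proof.** The variety $\tilde X$ in $(*)$ is projective, since it is proper and carries an ample line bundle. Apply (1.3) to $\alpha$ with $\Sigma=\operatorname{supp}D$. The targets of both restriction maps are zero, so
$$\underline\Omega^p_X(\log D)\simeq R\alpha_*\underline\Omega^p_{\tilde X}(\log D).$$
The assertion follows from the projection formula and (4.1), applied to $\tilde X$, $\tilde B$ and $\alpha^*\mathcal L$. $\square$

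Both theorems mentioned in (0.2) are instances of the following.

**4.3 Corollary.** *The vanishing in (4.2) holds whenever $\mathcal L$ is ample and $D$ is an effective $\mathbb Q$-Cartier divisor.*

**Proof.** Apply (4.1) with $B$ a Cartier multiple of $D$ and $a\gg0$. $\square$

Unlike (0.3), Theorem (4.1) allows $\mathcal L$ to be trivial. That case recovers the topological theorem on which the original proof relies.

**4.4 Corollary.** *If $U$ is an affine variety of dimension $n$, with arbitrary singularities, then $H^k(U,\mathbb C)=0$ for $k>n$.*

**Proof.** Let $X\subseteq\mathbb P^N$ be the closure of a closed embedding $U\subseteq\mathbb A^N$. Let $B$ be its hyperplane section at infinity, and $D=\operatorname{supp}B$. By (4.1) with $\mathcal L=\mathcal O_X$, the terms with $p+q>n$ vanish in the spectral sequence of [DuBois81, §6],
$$E_1^{pq}=\mathbb H^q\big(X,\underline\Omega^p_X(\log D)\big)\Rightarrow H^{p+q}(U,\mathbb C).\qquad\square$$
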